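# Totally real polynomials of large degree and the density of signatures

Claude

*Autonomous unpublished manuscript*

When the integer polynomials of degree $n$ are ordered by their largest coefficient, a positive proportion of them have only real roots. We prove that, as $n\to\infty$, this proportion is asymptotic to
$$c\,n^{-3/2}\Big(\frac{\pi\sqrt e}{2}\Big)^{n}2^{-n^2/2},$$
where $c\approx1.597$ is explicit and depends only on the parity of $n$.

More generally, we obtain an asymptotic formula for the proportion having exactly $s$ pairs of non-real roots, for every fixed $s$. It is governed by the Chebyshev polynomial of degree $s$ for the Gaussian weight. The same polynomial gives the limit shape of the coefficients of a typical polynomial of this signature.

## 1 Introduction

A real polynomial $f(y)=\sum_{k=0}^na_ky^k$ has *signature* $(r,s)$, where $n=r+2s$, if it has $r$ real roots and $s$ pairs of non-real roots. Its *height* is $\max_k|a_k|$. Among integer polynomials of degree $n$ and height at most $B$, the proportion with signature $(r,s)$ converges, as $B\to\infty$, to
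$$D(r,s):=2^{-n-1}\operatorname{Vol}\big\{a\in[-1,1]^{n+1}:\ f\text{ has signature }(r,s)\big\},$$
because the set on the right is semialgebraic. Thus $D(r,s)$ is also the probability that a Kac polynomial with uniform coefficients has exactly $r$ real roots.

The positivity of these densities, and their values in small degree, were studied by Dubickas and Sha [8] and by Bertók, Hajdu and Pethő [2]. Zaporozhets [21] expressed such probabilities as $n$-fold integrals; see also Götze, Koleda and Zaporozhets [12]. For large $n$ and bounded $r$, the decay exponent was studied by Dembo, Poonen, Shao and Zeitouni [7].

Less is known at the other end, where $s$ is bounded. Schehr and Majumdar [20] predicted that a Gaussian Kac polynomial is totally real with probability $e^{-(\beta+o(1))n^2}$. Large deviation principles at this speed were proved by Butez [3] for real Gaussian coefficients, by Ghosh and Zeitouni [11] for exponential ones, and by Butez and Zeitouni [4] for general densities. These principles leave a factor $e^{o(n^2)}$ undetermined, and in particular do not distinguish between bounded values of $s$. To our knowledge, no asymptotic formula for $D(n-2s,s)$ was known for any $s$. Theorem 3.1 gives one for every fixed $s$. We do not treat $s$ growing with $n$.

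Computing a volume by passing to roots or nodes and evaluating a Selberg integral goes back to Karlin and Shapley [15]. Root coordinates give exact answers when the size of a polynomial is a simple function of its roots, as in Chern and Vaaler [6], Akiyama and Pethő [1], and Calegari and Huang [5]. The height is not such a function, and we deal with it in three steps.

First, we move the real roots to the unit circle, where the Jacobian produces Dyson's circular orthogonal ensemble. This property of self-inversive polynomials was used by Farmer, Mezzadri and Snaith [9] and by Petersen and Sinclair [18]. The density becomes a moment of order $-(n+1)$ of the height, so the height is needed with relative error $o(1/n)$.

Second, we use the rotation of the circle as a free parameter. Rotations through angles of order $1/n$ make the phase of the polynomial uniformly distributed while hardly changing its first few power sums.

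Third, near its minimum the height is asymptotically a maximum of $2s+2$ affine functions of $2s+1$ real variables, which describe the phase and the non-real roots. The integral over these variables can then be evaluated exactly.

## 2 Chebyshev Polynomials for the Gaussian Weight

Fix $s\ge0$. Throughout, $c$, $C$ and implied constants are positive and depend only on $s$, and $n$ is large.

Let $Q$ be the real monic polynomial of degree $s$ for which
$$T(\xi):=Q(\xi)e^{-\xi^2/2}$$
has the least supremum norm on $\mathbb R$, and call this norm $\mu$. By Chebyshev's alternation theorem for weighted approximation (see e.g. [19, Ch. III]), $Q$ is unique, and there are points $\xi_0<\dots<\xi_s$ at which $T$ takes the values $\pm\mu$ alternately. By uniqueness, $Q$ has the parity of $s$.

Since $T'(\xi_l)=0$, we have
$$\xi Q-Q'=\omega(\xi):=\prod_{l=0}^s(\xi-\xi_l).$$
Consequently the $\xi_l$ are the only critical points of $T$, and
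$$c_l:=-\frac{T''(\xi_l)}{T(\xi_l)}=\frac{\omega'(\xi_l)}{Q(\xi_l)}>0 .$$
We write
$$\Delta:=\prod_{l<l'}(\xi_{l'}-\xi_l),\qquad \sigma:=\sum_l\xi_l^2,\qquad N:=s+1 .$$
For $s=0$ we have $\mu=1$ and $\xi_0=0$. For $s=1$ we have $Q(\xi)=\xi$, $\mu=e^{-1/2}$ and $\xi_l=\pm1$.

For a complex polynomial $P(u)$ define
$$\mathcal GP(\xi):=\frac1{\sqrt{2\pi}}\int_{\mathbb R}P(-iv)e^{-v^2/2+i\xi v}\,dv=P(-\partial_\xi)e^{-\xi^2/2},\qquad P_{[l]}:=\frac{\mathcal GP(\xi_l)}{T(\xi_l)} .$$
The map $P\mapsto e^{\xi^2/2}\mathcal GP$ sends each monomial to the monic Hermite polynomial of the same degree. Lagrange interpolation therefore gives
$$\sum_{l=0}^s c_l^{-1}P_{[l]}=\text{the coefficient of }u^s\text{ in }P,\qquad \deg P\le s. \tag{2.1}$$
On real polynomials of degree at most $s$, Vandermonde's formula gives
$$\Big|\det\big(P\mapsto(P_{[0]},\dots,P_{[s]})\big)\Big|=\frac{\Delta}{\prod_l|Q(\xi_l)|}=\frac{\prod_lc_l}{\Delta}. \tag{2.2}$$
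In particular, $\|P\|:=\max_l|P_{[l]}|$ is a norm on complex polynomials of degree at most $s$. By (2.1), $\|P\|\ge1$ when $P$ is monic of degree $s$.

Finally, let $P_0$ be the real monic polynomial with $\mathcal GP_0=T$. It has the parity of $s$. Put
$$P_1:=-\tfrac1{12}u^4P_0-\tfrac13u^3P_0' .$$

## 3 Asymptotic Densities of Signatures

Let $d(x)$ denote the distance from $x$ to $4\mathbb Z$. Let $U$ and $V$ be independent centered Gaussian variables with variances $1$ and $1/(2s+3)$, and define
$$\Theta_{n,s}:=\mathbb E\exp\Big(\frac14\sum_{l=0}^s\Big[d(\sqrt n\,\xi_l-n+U+V)^2+d(\sqrt n\,\xi_l-n+2+U-V)^2\Big]\Big).$$
Then $1\le\Theta_{n,s}\le e^{2s+2}$. Since $V$ is symmetric, $\Theta_{n,s}$ depends on $n$ only through its parity and the numbers $\sqrt n\,\xi_l$ modulo $4$.

**Theorem 3.1.** *For every fixed $s\ge0$, as $n\to\infty$,*
$$D(n-2s,s)\sim C_s\,\Theta_{n,s}\;n^{-(s^2+2s+3)/2}\Big(\frac{\pi\sqrt e\;n^{s/2}}{2\mu}\Big)^{n}\,2^{-n^2/2},$$
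*where*
$$C_s:=\frac{2\Delta^2}{(2\pi)^{s+1/2}\,\mu\sqrt{2s+3}}\,\exp\Big(\frac{\sigma+2(s+1)(3-s)}{12}\Big).$$

The case $s=0$ is the following.

**Corollary 3.2.** *The density of totally real polynomials of degree $n$ satisfies*
$$D(n,0)\sim\sqrt{\frac{2e}{3\pi}}\;\Theta_{n,0}\;n^{-3/2}\Big(\frac{\pi\sqrt e}{2}\Big)^n2^{-n^2/2},$$
*and $\Theta_{n,0}$ depends only on the parity of $n$.*

**Remark 3.3.** Put $\gamma_a:=\int_0^1e^{t^2}\cos(\pi at)\,dt$. Expanding $e^{d(x)^2/4}$ in a Fourier series gives
$$\Theta_{n,0}=\sum_{a,b\in\mathbb Z,\ a+b\text{ even}}(-1)^{b+n(a+b)/2}\,\gamma_a\gamma_b\,e^{-\pi^2(a^2+ab+b^2)/6}.$$
Numerically, the constant in Corollary 3.2 is about $1.5967$ for even $n$ and $1.5974$ for odd $n$.

**Remark 3.4.** The density of signature $(r+1,s)$ among *monic* integer polynomials of degree $n+1$ is also $D(r,s)$. Indeed, if $f$ has degree $n$ and simple roots, then $B^{-1}y^{n+1}+f(y)$ has exactly one more real root than $f$ for large $B$. So Theorem 3.1 covers monic polynomials as well.

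The proof also describes the polynomials that are being counted. We write $O_P$ for a bound that holds in probability.

**Theorem 3.5.** *Let $a_0,\dots,a_n$ be independent and uniform on $[-1,1]$, conditioned on $f$ having signature $(n-2s,s)$. There is a random $m\in\{0,1,2,3\}$ such that*
$$\max_k\Big|a_k-\frac{\sqrt2}{\mu}\cos\Big(\frac{(2k+2m+1)\pi}4\Big)\,T\Big(\frac{n-2k}{\sqrt n}\Big)\Big|=O_P(n^{-1/2}).$$
*Moreover, every non-real root of $f$ lies within $O_P(n^{-1/2})$ of $i$ or $-i$.*

## 4 Integral Geometry of the Unit Circle Representation

### 4.1 Change of variables

Identify $f$ with the binary form $F(x,y)=\sum a_kx^{n-k}y^k$, and regard $z=x+iy$ and $\bar z=x-iy$ as linear forms. Let $u_a=e^{i\theta_a}$ for $a=1,\dots,r$. Let $q(u)=\prod_{b=1}^s(u-w_b)$ have its roots in the open unit disc, and put $q^*(u):=\prod_b(1-\bar w_bu)$. Define
$$F_{\theta,q}:=\prod_{a=1}^r2\Big(x\sin\frac{\theta_a}2-y\cos\frac{\theta_a}2\Big)\prod_{b=1}^s(\bar z-w_bz)(z-\bar w_b\bar z).$$
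With the *phase* $\phi:=\frac12(r\pi-\sum_a\theta_a)$, this reads
$$F_{\theta,q}=e^{i\phi}z^n\,(qq^*)(\bar z/z)\prod_{a=1}^r(1-u_a\bar z/z). \tag{4.1}$$
Every form of signature $(r,s)$ equals $tF_{\theta,q}$ for some real $t$ and some $\theta\in[0,2\pi)^r$ and $q$. Let $H=H(\theta,q)$ be the height of $F_{\theta,q}$, and set
$$W:=\prod_{a,b\le s}(1-w_a\bar w_b)\prod_{a\le r,\ b\le s}|1-u_aw_b|^2 .$$

From now on, expectations over $\theta$ refer to the circular orthogonal ensemble, whose density is proportional to $\prod_{a<b}|u_a-u_b|$. We write $dq$ for Lebesgue measure on the $s$ complex non-leading coefficients of $q$.

**Proposition 4.1.** *We have*
$$D(r,s)=\frac{2^{\binom n2+r+s}\,\pi^{(r+1)/2}}{(n+1)\,\Gamma\big(\frac{r+1}2\big)}\ \mathbb E\int W\,H^{-n-1}\,dq .$$

The dependence on $\theta$ will be controlled by the power sums
$$p_k:=\sum_au_a^k,\qquad p_1=X+iY,\qquad M:=1+|p_1|+|p_2|+|p_3|+|p_4| .$$
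We use the following theorem of Johansson [14]; see also Jiang and Matsumoto [13].

**Theorem 4.2.** *As $r\to\infty$, the real and imaginary parts of $p_1,\dots,p_4$ converge jointly in law to independent centered Gaussian variables, those of $p_k$ having variance $k$.*

### 4.2 Local coordinates

Put $\varepsilon:=n^{-1/2}$. Define a polynomial $\delta$ of degree less than $s$, an integer $m$, and a number $\psi\in[-\pi n/4,\pi n/4)$ by
$$\hat q(u):=n^{s/2}q(\varepsilon u)=P_0(u)+\frac{\delta(u)}n,\qquad \phi=\frac\pi4+\frac{m\pi}2+\frac\psi n .$$
Let $R:=\|\delta\|+|\psi|$. To recover the coefficients, define
$$g(\tau):=\cos^n\tau\prod_{a=1}^r(1+iu_a\tan\tau),\qquad \kappa:=2^{n+1}\pi^{-1/2}n^{-(s+1)/2},$$
$$\Psi(\xi):=\sqrt{\frac n{2\pi}}\int_{-\pi/4}^{\pi/4}g(\tau)\,\hat q(-i\sqrt n\tan\tau)\,q^*(-i\tan\tau)\,e^{i\sqrt n\,\xi\tau}\,d\tau .$$

**Proposition 4.3.** *The coefficient of $x^{n-k}y^k$ in $F_{\theta,q}$ is*
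$$\sqrt2\,\kappa\operatorname{Re}\big[i^ke^{i\phi}\,\Psi(\varepsilon(n-2k))\big].$$

For a complex number $Z$ write $Z^\pm:=\operatorname{Re}Z\pm\operatorname{Im}Z$, and apply this notation to polynomials coefficientwise. Let $L^-:=n+2m+4\mathbb Z$ and $L^+:=L^-+2$. Separating even from odd $k+m$ in Proposition 4.3 gives
$$H=\kappa\mu\,h,\qquad h:=\frac1\mu\max_{\pm}\ \max_{j\in L^\pm,\ |j|\le n}\Big|\big(e^{i\psi/n}\Psi(\varepsilon j)\big)^\pm\Big| . \tag{4.2}$$

### 4.3 Averaging over rotations

Subtracting a common angle $\beta$ from all the $\theta_a$ preserves the ensemble and the value of $M$. It multiplies $p_k$ by $e^{-ik\beta}$ and adds $r\beta/2$ to $\phi$. As $\beta$ runs through $[0,2\pi/r)$, the phase runs exactly once through $\mathbb R/\pi\mathbb Z$. Averaging over these $\beta$, and using $dq=n^{-s(s+1)/2-2s}\,d\delta$, we obtain
$$\mathbb E\int WH^{-n-1}dq=\frac{(\kappa\mu)^{-n-1}}{\pi\,n^{s(s+1)/2+2s+1}}\,K_n,\qquad K_n:=\sum_{m=0}^1\mathbb E\iint Wh^{-n-1}\,d\delta\,d\psi . \tag{4.3}$$
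In $K_n$, the integrand is evaluated at the unique such rotation of $\theta$ whose phase is $\pi/4+m\pi/2+\psi/n$ modulo $\pi$.

## 5 Height Inequalities

This section states the estimates needed to evaluate $K_n$. We begin with an expansion of the coefficient profile.

**Lemma 5.1.** *If $M\le\sqrt n$ then, uniformly in $\xi\in\mathbb R$ and in $q$,*
$$\Psi=T+\varepsilon p_1T'+\varepsilon^2\Big[\tfrac12(p_1^2-p_2)T''+\mathcal G(P_1+\delta)\Big]+O\big(\varepsilon^3(M^3+M\|\delta\|)\big).$$

The second lemma identifies the limiting integrand. Define
$$y_l^\pm:=(\delta_{[l]})^\pm\pm\psi,$$
$$b_l^\pm:=(P_1)_{[l]}-\frac{c_l}2\Big[\operatorname{dist}\big(\sqrt n\,\xi_l-p_1^\pm,\,L^\pm\big)^2-(p_1^\pm)^2+(p_1^2-p_2)^\pm\Big].$$

**Lemma 5.2.** *Uniformly for bounded $M$ and $R$,*
$$Wh^{-n-1}=\exp\Big(-\max_{l,\pm}\,(y_l^\pm+b_l^\pm)\Big)+o(1).$$

The third provides an integrable majorant.

**Lemma 5.3.** *There are $C,\eta_0>0$ such that, if $0<\eta\le\eta_0$ and $M\le\eta\sqrt n$, then*
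$$Wh^{-n-1}\le C(1+R)^{-2s-2}\exp(CM+C\eta M^2).$$

The last deals with large $M$.

**Lemma 5.4.** *Uniformly for $M\le n^{3/5}$ we have $Wh^{-n-1}\le e^{o(n)}$. For all $\theta$ and $q$ we have $Wh^{-n-1}\le e^{Cn\log n}$.*

## 6 Proofs

### 6.1 Proof of Theorem 3.1

By Proposition 7.1 of the Appendix, $\mathbb Ee^{\lambda M^2}\le C$ for some $\lambda>0$. Fix $\eta\le\eta_0$ so small that $C\eta\le\lambda/2$ in Lemma 5.3. The domain of $(\delta,\psi)$ has volume $n^{O(1)}$. By Lemma 5.4, the event $M>\eta\sqrt n$ therefore contributes to $K_n$ at most
$$n^{O(1)}\Big(e^{o(n)-\lambda\eta^2n}+e^{Cn\log n-\lambda n^{6/5}}\Big)=o(1).$$
On the complementary event Lemma 5.3 applies, and $(\delta,\psi)$ has $2s+1$ real coordinates. Hence
$$\lim_{A\to\infty}\ \limsup_{n\to\infty}\ \big(\text{the contribution of }\{M+R>A\}\text{ to }K_n\big)=0. \tag{6.1}$$

Next we integrate the limit in Lemma 5.2, with the $b_l^\pm$ held fixed. Write
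$$e^{-\max(y+b)}=\int_{\rho\ge\max(y+b)}e^{-\rho}\,d\rho$$
and introduce the $2s+2$ variables
$$x_l^\pm:=\rho-y_l^\pm-b_l^\pm=-\big(\delta^\pm+(\pm\psi-\rho)P_0\big)_{[l]}-b_l^\pm .$$
They range over the positive orthant. The map $\delta\mapsto(\delta^+,\delta^-)$ has Jacobian $2^s$, and $(\psi,\rho)\mapsto(\psi-\rho,-\psi-\rho)$ has Jacobian $2$. So (2.2) and (2.1) give
$$dx=2^{s+1}\frac{\prod_lc_l^2}{\Delta^2}\,d\delta\,d\psi\,d\rho,\qquad \rho=\bar b+\sum_{l,\pm}\frac{x_l^\pm}{2c_l},\qquad \bar b:=\sum_{l,\pm}\frac{b_l^\pm}{2c_l}.$$
Each $x_l^\pm$ now integrates to $2c_l$, and we conclude that
$$\iint e^{-\max(y+b)}\,d\delta\,d\psi=2^{s+1}\Delta^2e^{-\bar b}. \tag{6.2}$$

Since $(p_1^+)^2+(p_1^-)^2-2\operatorname{Re}p_1^2=4Y^2$, Proposition 7.2 yields
$$-\bar b=\frac{\sigma-5N^2+8N}{12}-NY^2-\frac N2\operatorname{Re}p_2+\frac14\sum_{l,\pm}\operatorname{dist}\big(\sqrt n\,\xi_l-p_1^\pm,L^\pm\big)^2 .$$
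In particular $e^{-\bar b}\le Ce^{CM}$.

For bounded $M$, the $b_l^\pm$ are bounded, and the rotation of Section 4.3 changes them by $O(1/n)$. Thus (6.1), Lemma 5.2 and (6.2) give
$$K_n=2^{s+1}\Delta^2\sum_{m=0}^1\mathbb Ee^{-\bar b}+o(1).$$

As functions of $(p_1,p_2)$, the quantities $e^{-\bar b}$ are locally Lipschitz, uniformly in $n$. They are also uniformly integrable. By Theorem 4.2 we may therefore replace $X$, $Y$ and $\operatorname{Re}p_2$ by independent centered Gaussians of variances $1$, $1$ and $2$, at a cost $o(1)$.

Averaging over $\operatorname{Re}p_2$ produces $e^{N^2/4}$. The factor $e^{-NY^2}$ changes the variance of $Y$ to $1/(2s+3)$ and produces $(2s+3)^{-1/2}$. By the symmetry of $X$ and $Y$, what remains is $\Theta_{n,s}$ for both values of $m$. Since $\Theta_{n,s}\ge1$,
$$K_n\sim\frac{2^{s+2}\Delta^2}{\sqrt{2s+3}}\exp\Big(\frac{\sigma-2N^2+8N}{12}\Big)\Theta_{n,s}. \tag{6.3}$$

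Finally, Stirling's formula gives $\Gamma(\frac{r+1}2)\sim\sqrt{2\pi}\,(n/2)^{n/2-s}e^{-n/2}$. Proposition 4.1 and (4.3) then become
$$D(r,s)\sim\frac{2^{-s-1}K_n}{(2\pi)^{s+1/2}\mu}\;n^{-(s^2+2s+3)/2}\Big(\frac{\pi\sqrt e\;n^{s/2}}{2\mu}\Big)^n2^{-n^2/2}.$$
Substituting (6.3), with $8N-2N^2=2(s+1)(3-s)$, proves the theorem. ∎

### 6.2 Proof of Theorem 3.5

Write $F=tF_{\theta,q}$. By the Jacobian formula (6.4) below, the height $|t|H$ of $F$ has conditional density $(n+1)x^n$ on $[0,1]$, so $|t|H=1+O_P(1/n)$. By the same formula, the conditional probability of $\{M+R>A\}$ is the proportion of $K_n$ contributed by that set.

Thus (6.1) and (6.3) show that $M+R=O_P(1)$. Lemma 5.1 gives $\Psi=T+O_P(\varepsilon)$ uniformly, and then (4.2) gives $h=1+O_P(\varepsilon)$. The first assertion now follows from Proposition 4.3, after adding $2$ to $m$ when $t<0$.

The roots of $\hat q$ are $O_P(1)$, so $w_b=O_P(\varepsilon)$. The non-real roots of $f$ are the numbers $-i(1-w_b)/(1+w_b)$ and their conjugates, which proves the second assertion. ∎

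### 6.3 Proof of Proposition 4.1

Let $y_1,\dots,y_n$ be the roots of $f$. We start from the classical Jacobian formula (see [6], [21])
$$da=2^s|a_n|^n\prod_{a<b}|y_a-y_b|\;da_n\prod_{\text{real roots}}dy\prod_{\text{pairs}}d^2y .$$
If $F=t\prod_a(\alpha_ax+\beta_ay)$, then $y_a=-\alpha_a/\beta_a$ and $a_n=t\prod\beta_a$. Hence
$$da=2^s|t|^n\prod_{a<b}|\alpha_a\beta_b-\alpha_b\beta_a|\;dt\prod_{\text{real roots}}|\beta|^2dy\prod_{\text{pairs}}|\beta|^4d^2y .$$

For the real factors of $F_{\theta,q}$ we have $|\beta|^2dy=2\,d\theta$. For the factor $\bar z-wz=(1-w)x-i(1+w)y$ we have $|\beta|^4d^2y=4\,d^2w$. The determinant of two forms $Az+B\bar z$ and $A'z+B'\bar z$ has modulus $2|AB'-A'B|$. Therefore
$$da=2^{\binom n2+r+3s}\,|t|^n\,W\prod_{a<b}|u_a-u_b|\prod_{a<b}|w_a-w_b|^2\;dt\,d\theta\,d^2w . \tag{6.4}$$

Outside a null set, this parametrization is $r!\,s!$-to-one. The map $w\mapsto q$ is $s!$-to-one with real Jacobian $\prod_{a<b}|w_a-w_b|^2$. The condition $a\in[-1,1]^{n+1}$ is $|t|\le1/H$, so the integral in $t$ equals $2H^{-n-1}/(n+1)$.

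Dyson's circular form of Selberg's integral (see [10]) and the duplication formula give
$$\frac1{r!}\int_{[0,2\pi)^r}\prod_{a<b}|u_a-u_b|\,d\theta=\frac{(2\pi)^r\,\Gamma(1+r/2)}{r!\,\Gamma(3/2)^r}=\frac{2^r\pi^{(r+1)/2}}{\Gamma(\frac{r+1}2)} .$$
Multiplying these factors and dividing by $2^{n+1}$ proves the proposition. ∎

### 6.4 Proof of Proposition 4.3

Since $f$ is real, the two halves of the unit circle make conjugate contributions to Cauchy's formula for $a_k$. Parametrizing the lower half by $y=-ie^{2i\tau}$ gives
$$a_k=\frac2\pi\operatorname{Re}\Big[i^k\int_{-\pi/4}^{\pi/4}F(e^{-i\tau},-ie^{i\tau})\,e^{i(n-2k)\tau}d\tau\Big].$$
At the point $(e^{-i\tau},-ie^{i\tau})$, the linear forms $z$ and $\bar z$ take the values $2\cos\tau$ and $-2i\sin\tau$. So (4.1) gives
$$F_{\theta,q}(e^{-i\tau},-ie^{i\tau})=2^ne^{i\phi}g(\tau)\,(qq^*)(-i\tan\tau), \tag{6.5}$$
and the proposition follows from the definitions of $\hat q$, $\Psi$ and $\kappa$. ∎

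### 6.5 Proof of Lemma 5.1

We first bound $g$ on the whole interval. We have
$$|g(\tau)|^2=\cos^{4s}\tau\prod_a(1-\operatorname{Im}u_a\sin2\tau).$$
If $M\le n^{3/5}$, then $\sum_a(\operatorname{Im}u_a)^2=\frac12(r-\operatorname{Re}p_2)\ge n/4$. Using $\log(1+t)\le t-t^2/4$ on $[-1,1]$ and $|\sin2\tau|\ge4|\tau|/\pi$, we obtain
$$|g(\tau)|\le\exp\big(M|\tau|-n\tau^2/20\big),\qquad |\tau|\le\pi/4,\quad M\le n^{3/5}. \tag{6.6}$$
For $|\tau|\le c$, with $c$ small,
$$\log g(\tau)=n\log\cos\tau-\sum_{k=1}^4\frac{p_k}k(-i\tan\tau)^k+O(n|\tau|^5). \tag{6.7}$$

Now let $M\le\sqrt n$ and $\tau=\varepsilon v$, and let $\Pi$ stand for a sufficiently large fixed power of $1+|v|$. For $|\tau|\le c$, (6.7) gives $g=e^{-v^2/2+Z}$, where $|Z|\le2|v|+v^2/4$ and
$$Z=i\varepsilon p_1v+\varepsilon^2\big(\tfrac12p_2v^2-\tfrac1{12}v^4\big)+O(\varepsilon^3M\Pi).$$
Since $e^Z=1+Z+Z^2/2+O(|Z|^3e^{|Z|})$, it follows that
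$$g=e^{-v^2/2}\Big[1+i\varepsilon p_1v+\varepsilon^2\big(\tfrac12(p_2-p_1^2)v^2-\tfrac1{12}v^4\big)\Big]+O\big(\varepsilon^3M^3\Pi\,e^{2|v|-v^2/20}\big). \tag{6.8}$$
This also holds for $c\le|\tau|\le\pi/4$. There $\varepsilon|v|\ge c$, so by (6.6) both $g$ and the main term are bounded by the error term.

Next consider the polynomial factors. Put $\zeta=-i\tan\tau$, so that $|\zeta|\le\min(1,2\varepsilon|v|)$. Since $|w_b|<1$, we have $q^*(\zeta)=1+O(\varepsilon|v|)$. In terms of the coefficients $\hat q_k$ of $\hat q$ we also have
$$q^*(\zeta)=1+\sum_{k=1}^s\overline{\hat q_{s-k}}\,(\varepsilon\zeta)^k=1+O\big(\varepsilon^4(1+\|\delta\|)\Pi\big),$$
because $P_0$ has no term of degree $s-1$. We use the first estimate on the part $\delta/n$ of $\hat q$, and the second on the part $P_0$. With $u=-iv$ we have $\sqrt n\,\zeta=u-\varepsilon^2u^3/3+O(\varepsilon^4\Pi)$, and so
$$\hat q(\sqrt n\,\zeta)\,q^*(\zeta)=P_0(u)+\varepsilon^2\big(\delta(u)-\tfrac13u^3P_0'(u)\big)+O\big((\varepsilon^4+\varepsilon^3\|\delta\|)\Pi\big). \tag{6.9}$$

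Multiply (6.8) by (6.9) and integrate against $e^{i\xi v}dv/\sqrt{2\pi}$. Extending the main terms to all real $v$ costs $O(e^{-cn}(1+\|\delta\|))$. Multiplication by $iv$ becomes differentiation in $\xi$, and the lemma follows. ∎

### 6.6 Proof of Lemma 5.2

Suppose that $M\le\sqrt n$ and $j=\sqrt n\,\xi_l+x$ with $x=O(M)$. Lemma 5.1 and Taylor's formula at $\xi_l$ give
$$\frac{\Psi(\varepsilon j)}{T(\xi_l)}=1+\frac1n\Big[-\frac{c_l}2\big((x+p_1)^2-p_2\big)+(P_1+\delta)_{[l]}\Big]+O\big(\varepsilon^3(M^3+M\|\delta\|)\big). \tag{6.10}$$

Now let $M$ and $R$ be bounded, and allow the constants to depend on the bound. By (6.10), $h\ge1-O(1/n)$. By Lemma 5.1, uniformly in $\xi$,
$$\big(e^{i\psi/n}\Psi(\xi)\big)^\pm=T(\xi+\varepsilon p_1^\pm)+O(1/n).$$
Moreover $|T(\xi)|\le\mu-c\min\{1,\min_l(\xi-\xi_l)^2\}$. So the maximum in (4.2) is attained at some $j=\sqrt n\,\xi_l+x$ with $x=O(1)$. For real $x$,
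$$\big((x+p_1)^2\big)^\pm=(x+p_1^\pm)^2-(p_1^\pm)^2+(p_1^2)^\pm .$$
Multiplying (6.10) by $e^{i\psi/n}$ and maximizing over $j\in L^\pm$ therefore gives
$$n(h-1)=\max_{l,\pm}(y_l^\pm+b_l^\pm)+o(1).$$

Finally $w_b=O(\varepsilon)$, so
$$\sum_a\log(1-u_aw_b)=-p_1w_b-\tfrac12p_2w_b^2+O(n\varepsilon^3)=o(1).$$
Hence $W=1+o(1)$. ∎

### 6.7 Proof of Lemma 5.3

For each $l$ and each sign, choose $j\in L^\pm$ within distance $2$ of $\sqrt n\,\xi_l-X$. Then $(x+p_1)^2=-Y^2+O(M)$ in (6.10), so that
$$\frac{\Psi(\varepsilon j)}{T(\xi_l)}=1+\frac{c_lY^2}{2n}+\frac{\delta_{[l]}}n+O\Big(\frac{\mathcal E}n\Big),\qquad \mathcal E:=M+\eta M^2+\eta\|\delta\| .$$
Put $\alpha=\psi/n$. Since $|\alpha|\le\pi/4$, we have $(e^{i\alpha})^\pm=\cos\alpha\pm\sin\alpha\ge0$. The term in $Y^2$ may therefore be dropped from a lower bound, and
$$h\ge S-\frac{C\mathcal E}n,\qquad S:=\max_{l,\pm}\Big[\cos\alpha\pm\sin\alpha+\frac1n\big(e^{i\alpha}\delta_{[l]}\big)^\pm\Big].$$

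By (2.1), for each sign the numbers $(e^{i\alpha}\delta_{[l]})^\pm$ have mean zero with respect to the positive weights $c_l^{-1}$. Their maximum is thus at least $c$ times their largest modulus. Choosing the better sign, or instead averaging over the two signs, gives respectively
$$S\ge\cos\alpha+|\sin\alpha|\ge1+\frac{|\alpha|}2,\qquad S\ge1-\frac{|\alpha|}2+\frac{c\|\delta\|}n .$$
Combining these with weights $2/3$ and $1/3$ gives $S\ge1+cR/n$.

If $\eta_0$ is small, the term $\eta\|\delta\|$ of $\mathcal E$ is absorbed by $cR$, and $B:=C(M+\eta M^2)\le n/2$. Therefore $h\ge(1+cR/n)(1-B/n)$, and
$$h^{-n-1}\le(1+cR/n)^{-n-1}e^{4B}. \tag{6.11}$$

It remains to bound $W$. From $\log|1-\zeta|^2\le-2\operatorname{Re}\zeta+|\zeta|^2$ we obtain, for all $\theta$ and $q$,
$$\log W\le C+\sum_b\big(2M|w_b|+n|w_b|^2\big)\le Cn. \tag{6.12}$$
The numbers $\sqrt n\,w_b$ are the roots of $\hat q$, so they are $O(1+R/n)$. For $M\le\sqrt n$ it follows that
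$$\log W\le C\min\{n,(1+R/n)^2\}.$$
Treating separately the ranges $R/n\le1$, $1\le R/n\le n^{1/4}$ and $R/n\ge n^{1/4}$, we get $W\le C(1+cR/n)^{n/2}$ for large $n$.

Finally, $(1+cR/n)^{n}$ increases with $n$, so $(1+cR/n)^{-n/2}\le C(1+R)^{-2s-2}$ for $n\ge4s+4$. Together with (6.11), this proves the lemma. ∎

### 6.8 Proof of Lemma 5.4

Let $M\le n^{3/5}$. By (6.6), the range $|\tau|\ge40n^{-2/5}$ contributes $O(n^Ce^{-40n^{1/5}})$ to $\Psi$. On the remaining range, (6.7) and Taylor's formula give
$$g(\tau)\,q^*(-i\tan\tau)=e^{-n\tau^2/2+ip_1\tau}\big(1+O(n^{-1/5})\big),\qquad \sqrt n\tan\tau=\sqrt n\,\tau+O(n^{-7/10}).$$

Substitute $v=\sqrt n\,\tau+\varepsilon Y$, and put $\tilde q(u):=\hat q(u+i\varepsilon Y)$. This polynomial is monic of degree $s$, so $\|\tilde q\|\ge1$. The range of $v$ contains $|v|\le39n^{1/10}$. For every $j$ within distance $2$ of $\sqrt n\,\xi_l-X$ we therefore obtain
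$$\Psi(\varepsilon j)=e^{Y^2/(2n)}\Big[e^{-i\varepsilon Y\xi_l}\,\mathcal G\tilde q(\xi_l)+o(\|\tilde q\|)\Big].$$
Each of $L^+$ and $L^-$ contains such a $j$, and the main term is the same for both. Since $\max_\pm|Z^\pm|\ge|Z|$ for every complex $Z$, we conclude that
$$h\ge(1-o(1))\|\tilde q\|\ge1-o(1).$$

If every $|w_b|\le n^{-1/4}$, then $\log W\le o(n)$ by (6.12), and the first assertion follows. Otherwise $\tilde q$ has a root of modulus at least $n^{1/4}-n^{1/10}$. Then $h\ge cn^{1/4}$, and (6.12) gives $Wh^{-n-1}\le1$ for large $n$.

For the second assertion, let $\theta$ and $q$ be arbitrary. For $|\tau|\le1/(4n)$ we have $|g(\tau)q^*(-i\tan\tau)|\ge c$. Since $q$ is monic of degree $s$, we have $|q(-i\tan\tau)|\ge cn^{-s}$ somewhere in this interval. By (6.5), $(n+1)H\ge c\,2^nn^{-s}$. Hence $h\ge cn^{-(s+1)/2}$, and (6.12) completes the proof. ∎

## 7 Appendix

### 7.1 Concentration of the power sums

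**Proposition 7.1.** *There is $\lambda>0$ such that $\sup_r\mathbb Ee^{\lambda M^2}<\infty$.*

*Proof.* We use the following standard consequence of the Prékopa–Leindler inequality (Maurey [17]; see [16, Ch. 2]). Suppose that a probability density $e^{-\Phi}$ on an open convex subset of a Euclidean space satisfies $\Phi''\ge\rho I$. Then an $\ell$-Lipschitz function exceeds its median by more than $t$ with probability at most $2e^{-\rho t^2/(4\ell^2)}$.

The variable $M$ is invariant under permutations and common rotations of the angles. Its law may therefore be computed from the density proportional to $\prod_{a<b}\sin\frac{\theta_b-\theta_a}2$ on the convex set
$$\Big\{\theta_1<\dots<\theta_r<\theta_1+2\pi,\ \ \sum_a\theta_a=0\Big\}.$$
For a tangent vector $v$ we have $\sum_av_a=0$, and so
$$\Phi''(v,v)=\sum_{a<b}\frac{(v_a-v_b)^2}{4\sin^2\frac{\theta_b-\theta_a}2}\ge\frac r4|v|^2 .$$
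The function $M$ is $10\sqrt r$-Lipschitz, and its medians are bounded by Theorem 4.2. So $M$ has Gaussian tails, uniformly in $r$. ∎

### 7.2 The correction term

**Proposition 7.2.** *We have*
$$\sum_{l=0}^s c_l^{-1}(P_1)_{[l]}=-\frac{\sigma-5N^2+8N}{12}.$$

*Proof.* Under $P\mapsto e^{\xi^2/2}\mathcal GP$, multiplication by $u$ becomes $\xi-\partial_\xi$, differentiation becomes $\partial_\xi$, and $uP_0$ becomes $\omega$. Since $u^3P_0'=u^2(uP_0)'-u(uP_0)$, the image of $P_1$ is
$$-\tfrac1{12}(\xi-\partial_\xi)^3\omega-\tfrac13(\xi-\partial_\xi)^2\omega'+\tfrac13(\xi-\partial_\xi)\omega .$$
Modulo $\omega$, this equals
$$J:=-\tfrac1{12}\big[(\xi^2+3)\omega'-5\xi\omega''+3\omega'''\big].$$
Because $c_lQ(\xi_l)=\omega'(\xi_l)$, the required sum is $\sum_lJ(\xi_l)/\omega'(\xi_l)$. This is the coefficient of $\xi^{-1}$ in the expansion of $J/\omega$ at infinity, namely
$$-\tfrac1{12}\big[\sigma+3N-5N(N-1)\big].$$
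∎
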